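\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\mathbf O}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\rL}{\mathrm L}
\newcommand{\oc}{\overline c}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aug}{Aug}
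\DeclareMathOperator{\IbMod}{IbMod}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The cotangent complex of an enriched operad via free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoang computed the Quillen cohomology of an enriched operad $\cP$ by identifying its cotangent complex with the desuspension of a prespectrum $\{\cP\circ S^n\}$ of infinitesimal bimodules. We give a short proof of this theorem. The main point is that the tensor of $\cP$ with the classifying space of a discrete group $G$ is the operad with operations $\cP(m)\otimes G^m$. This holds because the quotient by an action which is free on colors is a homotopy quotient. Taking $G$ to be free reduces the computation to classical theorems of Milnor and Freudenthal. The goodness, invertibility and compactness hypotheses of the original proof are not needed.
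\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{An overview of the subject}

In the formalism of Quillen and Lurie \cite[\S7.3]{HA}, an object $A$ of a homotopy theory has a stable \textbf{tangent category}, whose objects are the spectra parametrized by $A$. The suspension spectrum of $A$ itself is the \textbf{cotangent complex} $\rL_A$, and it corepresents \textbf{Quillen cohomology}. To compute this cohomology one needs a manageable description of the tangent category and a formula for $\rL_A$ in that description.

Harpaz, Nuiten and Prasma \cite{HNPcot} found both for categories enriched in a model category $\cS$. Hoang \cite{Hoang} did so for enriched operads. His main result \cite[Theorem 1.2.4]{Hoang} expresses $\rL_\cP$ in terms of infinitesimal $\cP$-bimodules. Harpaz and Hoang \cite{HH} have since made it explicit for connective dg operads and applied it to deformation theory.

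The proof in \cite{Hoang} splits $\rL_\cP$ by a cofiber sequence into a part coming from the colors and a part with fixed colors. The first part is handled by the theorem for enriched categories, which uses Lurie's \emph{invertibility hypothesis}. The second is handled by a \emph{goodness hypothesis} modeled on work of Dwyer and Hess \cite{DH}, which has to be verified separately for each base category. The two answers are then matched by means of explicit interval objects. Hypotheses of the same two kinds appear in the later paper \cite{HoangMap}.

Here we do not split $\rL_\cP$. Its suspension is the suspension spectrum of the tensor $S^1\otimes\cP$, and we write down this operad and its iterated suspensions directly.

\subsection{Main statements}

Let $\cS$ satisfy the conventions of \S\ref{s:conv}; every base category allowed in \cite{Hoang} does. Let $\cP$ be a cofibrant operad in $\cS$ with set of colors $C$. For a pointed space $K$ there is an infinitesimal $\cP$-bimodule $\cP\circ K$ over and under $\cP$, with
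\[
(\cP\circ K)(\oc)\simeq\cP(\oc)\otimes K^m,\qquad \oc=(c_1,\dots,c_m;c).
\]
We write $\widetilde\rL_\cP$ for the spectrum associated to the prespectrum $\{\cP\circ S^n\}_{n\geq0}$. This prespectrum is the one denoted $\{\cP\circ\mathrm S^n_C\}$ in \cite{Hoang}; see \S\ref{s:bimod}. Put $\mathrm S^n=S^n\otimes1_\cS$.

\begin{thm}\label{t:main}
\begin{enumerate}
\item The restriction functor $\cT_\cP\Op(\cS)\to\cT_\cP\IbMod(\cP)$ is an equivalence.
\item It sends $\rL_\cP$ to $\widetilde\rL_\cP[-1]$. Hence for $M\in\cT_\cP\IbMod(\cP)$ and $n\in\mathbb Z$,
\[
\mathrm H^n_Q(\cP;M)\cong\pi_0\Map_{\cT_\cP\IbMod(\cP)}(\widetilde\rL_\cP,M[n+1]).
\]
\item If $\cS$ is stable with a zero object, then $\cT_\cP\Op(\cS)\simeq\IbMod(\cP)_\infty$, and $\rL_\cP$ corresponds to $\overline\rL_\cP[-1]$, where
\[
\overline\rL_\cP(\oc)\simeq\cP(\oc)\otimes\hocolim_n\Omega^n\big[(\mathrm S^n)^{\otimes m}\times^{\mathrm h}_{1_\cS}0\big].
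\]
Hence $\mathrm H^n_Q(\cP;M)\cong\pi_0\Map_{\IbMod(\cP)_\infty}(\overline\rL_\cP,M[n+1])$ for $M\in\IbMod(\cP)$.
\end{enumerate}
\end{thm}

This is Hoang's theorem, without the assumptions that $\cP$ is good, that $\cS$ satisfies the invertibility hypothesis, and that $1_\cS$ is homotopy compact. For a group $G$ the object $\cP\circ G$ is an operad, and the key step is the following.

\begin{prop}[see \ref{p:tensor}]
There is an equivalence of operads $BG\otimes\cP\simeq\cP\circ G$, natural in the discrete group $G$.
\end{prop}

In particular $S^1\otimes\cP\simeq\cP\circ\mathbb Z$. Simplicial free groups then show that the underlying infinitesimal bimodule of $S^{n+1}\otimes\cP$ is $\cP\circ\Omega S^{n+1}$. The maps $S^n\to\Omega S^{n+1}$ become highly connected as $n$ grows, and part (2) follows.

Several ingredients have earlier sources. The operad $\cP\circ G$ is a Boardman--Vogt tensor product \cite{BV}, and also a semidirect product in the sense of Salvatore and Wahl \cite{SW}. For operads in spaces, the proposition is closely related to Lurie's results on coCartesian $\infty$-operads \cite[\S2.4.3]{HA}. The strict quotient in Lemma \ref{l:orbits} is the operadic form of the orbit category from covering theory \cite{Gabriel}. Part (1) of the theorem follows the strategy of \cite{HNPalg,HNPcot,Hoang}, with shortened arguments. Our contribution is the proof of part (2).

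We use no theorem of \cite{Hoang,HNPcot,HNPalg,DH}. Apart from the model structures and general homotopy theory, the only operadic input to the proof of Theorem \ref{t:main} is the standard Theorem \ref{t:env}.

\medskip
\noindent\textbf{Organization of the paper.} Notation and conventions occupy \S\ref{s:back} and \S\ref{s:conv}. Part (1) is proved in \S\ref{s:tangent}. Parts (2) and (3) are proved in \S\ref{s:orbits} and \S\ref{s:cot}. In \S\ref{s:bimod} we relate the result to ordinary bimodules.

\section{Background and notations}\label{s:back}

\subsection{Enriched operads and their modules}\label{s:operads}

Operads are symmetric and colored, and may have nullary operations. We write $\Op(\cS)$ for the category of all operads in $\cS$, and $\Op_C(\cS)$ for that of operads with fixed set of colors $C$. The set of sequences $\oc=(c_1,\dots,c_m;c)$ in $C$ is $\Seq(C)$. For a set $X$ and an object $V$, we denote by $X\cdot V$ the coproduct of $X$ copies of $V$. An operad is \textbf{$\Sigma$-cofibrant} if its underlying symmetric collection is projectively cofibrant.

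For an operad $\cE$, the nullary operations form the initial algebra $\cE_0$. The operations of arity at most one form a suboperad $\cE_{\leq1}$. If $A$ is an algebra over an operad $\mathcal O$, the \textbf{enveloping operad} $\mathcal O^A$ has as algebras the $\mathcal O$-algebras under $A$. The algebras over $(\mathcal O^A)_{\leq1}$ are the $A$-modules under $A$ \cite[\S1]{BM}.

\begin{thm}[{\cite[Proposition 2.3]{BM}; with colors, \cite[\S6]{PS}}]\label{t:env}
Let $\mathcal V$ be a combinatorial symmetric monoidal model category with cofibrant unit. Let $\mathcal O$ be a $\Sigma$-cofibrant operad in $\mathcal V$ whose algebras admit the transferred model structure, and let $A$ be a cofibrant $\mathcal O$-algebra. Then $\mathcal O^A$ is $\Sigma$-cofibrant. In particular, $A$ is levelwise cofibrant.
\end{thm}

The category $\Op_C(\cS)$ consists of the algebras over a $\Seq(C)$-colored operad $\mathcal O_C$, which is discrete and has free symmetric group actions. The modules over the $\mathcal O_C$-algebra $\cP$ are the \textbf{infinitesimal $\cP$-bimodules}. These are the symmetric collections $M$ with partial compositions $\circ_i$ by operations of $\cP$ on either side, subject to the operad axioms. They form the category $\IbMod(\cP)$.

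Formulas written with elements below are shorthand for maps between coproducts of tensor products.

\begin{cons}\label{c:PX}
For a pointed set $X$, put $(\cP\circ X)(\oc)=X^m\cdot\cP(\oc)$, with the diagonal symmetric action. It is an infinitesimal bimodule via
\begin{align*}
(p;x_1,\dots,x_m)\circ_i q&=(p\circ_iq;\,x_1,\dots,x_i,\dots,x_i,\dots,x_m),\\
q\circ_i(p;x_1,\dots,x_m)&=(q\circ_ip;\,*,\dots,*,x_1,\dots,x_m,*,\dots,*).
\end{align*}
In the first line, $x_i$ is repeated once for each input of $q$. The maps $*\to X\to*$ place $\cP\circ X$ under and over $\cP$.
\end{cons}

\begin{cons}\label{c:PG}
For a groupoid $\cG$, let $\cP\boxtimes\cG$ be the operad with colors $C\times\mathrm{Ob}\,\cG$ and operations
\[
(\cP\boxtimes\cG)\big((c_1,x_1),\dots,(c_m,x_m);(c,x)\big)=\Big(\prod_{i=1}^m\cG(x_i,x)\Big)\cdot\cP(\oc).
\]
Its composition is
\[
(p;f_1,\dots,f_m)\circ_i(q;h_1,\dots,h_k)=(p\circ_iq;\,f_1,\dots,f_ih_1,\dots,f_ih_k,\dots,f_m).
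\]
Let $BG$ be the one-object groupoid of a group $G$. Then $\cP\boxtimes BG$ is a $C$-colored operad over and under $\cP$. Its underlying infinitesimal bimodule is $\cP\circ G$, with $G$ pointed by $1$, so we denote this operad by $\cP\circ G$ too.
\end{cons}

\subsection{Tangent categories and $\Gamma$-objects}

We write $\mathbf M_\infty$ for the $\infty$-category of a model category $\mathbf M$. If $\mathbf M$ is combinatorial, then $\mathbf M_\infty$ is presentable, diagrams in it indexed by ordinary categories can be strictified, and their colimits are homotopy colimits \cite[\S1.3.4]{HA}. We write $\bS$ and $\bS_*$ for the $\infty$-categories of spaces and pointed spaces. The tensor $K\otimes A$ with a space $K$ is the colimit of the constant $K$-diagram at $A$.

Let $\cC$ be a pointed presentable $\infty$-category. A \textbf{prespectrum} in $\cC$ is a sequence of objects $X_n$ with maps $\Sigma X_n\to X_{n+1}$. The $\Omega$-spectra form a reflective subcategory
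\[
\Sp(\cC)=\lim\big(\cdots\xrightarrow{\Omega}\cC\xrightarrow{\Omega}\cC\big).
\]
The maps inverted by the reflection $X\mapsto X^{\mathrm{sp}}$ are the \textbf{stable equivalences}. Left adjoints preserve them, because right adjoints preserve $\Omega$-spectra.

An $\infty$-category is \textbf{differentiable} if sequential colimits commute with finite limits. If $\cC$ is differentiable, then
\begin{equation}\label{e:sp}
(X^{\mathrm{sp}})_n\simeq\colim_k\Omega^kX_{n+k};
\end{equation}
see \cite[\S6.1.1]{HA} or \cite[\S2.4]{HNPbun}. So a right adjoint between differentiable categories commutes with $(-)^{\mathrm{sp}}$ if it preserves sequential colimits.

For $A\in\mathbf M$, let $\mathbf M_{A//A}$ be the category of objects over and under $A$, and put
\begin{gather*}
\cT_A\mathbf M=\Sp\big((\mathbf M_{A//A})_\infty\big),\qquad
\rL_A=\Sigma^\infty(A\sqcup A^{\mathrm{cof}}),\\
\mathrm H^n_Q(A;M)=\pi_0\Map(\rL_A,M[n]).
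\end{gather*}
The tangent (semi-)model categories of \cite{HNPbun,Hoang} present these $\infty$-categories. The equivalences proved below therefore say that the corresponding Quillen adjunctions are Quillen equivalences.

Following Segal \cite{Segal}, a \textbf{$\Gamma$-object} in $\cC$ is a functor $A:\Fin_*\to\cC$ on finite pointed sets with $A(*)=0$. The $\infty$-category $\bS_*$ is freely generated by $\Fin_*$ under sifted colimits. Thus $A$ extends to $\bS_*$, with $A(|X_\bullet|)=|A(X_\bullet)|$, and the extension preserves all colimits if $A$ preserves finite coproducts \cite[5.5.8.15, 5.5.8.22]{HTT}. We put
\[
\partial A=\{A(S^n)\}_n^{\mathrm{sp}}\in\Sp(\cC).
\]
Since spheres are realizations of simplicial finite pointed sets, the preceding remarks give three rules.
\begin{enumerate}
\item[(D1)] If $A$ preserves finite coproducts, then $A(S^n)\simeq\Sigma^nA(S^0)$ and $\partial A\simeq\Sigma^\infty A(S^0)$.
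\item[(D2)] The functor $\partial$ preserves colimits of $\Gamma$-objects, and commutes with left adjoints.
\item[(D3)] Let $U$ be a right adjoint between differentiable categories which preserves sequential colimits and geometric realizations. Then $\Sp(U)(\partial A)\simeq\partial(UA)$.
\end{enumerate}

Applying this to Construction \ref{c:PX} defines $\cP\circ K$ for every pointed space $K$, and
\[
\widetilde\rL_\cP:=\partial(\cP\circ-)\in\cT_\cP\IbMod(\cP).
\]

\section{Conventions}\label{s:conv}

The base $\cS$ is a right proper combinatorial symmetric monoidal model category with cofibrant unit. We assume the following.
\begin{enumerate}
\item[(a)] The algebras over any operad in $\cS$ admit the transferred model structure.
\item[(b)] The \textbf{Dwyer--Kan model structure} on $\Op(\cS)$ exists, and is combinatorial and right proper. Its weak equivalences are the levelwise weak equivalences that are essentially surjective on the homotopy categories $\Ho(-)$ of unary operations. Its trivial fibrations are the levelwise trivial fibrations that are surjective on colors.
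\item[(c)] The $\infty$-category $\cS_\infty$ is differentiable.
\end{enumerate}
These are among the standing assumptions of \cite{Hoang}; criteria for (a) and (b) are given in \cite{PS} and \cite{Caviglia}.

A $C$-colored operad is cofibrant in $\Op(\cS)$ if and only if it is cofibrant in $\Op_C(\cS)$. In one direction, a cofibrant replacement in $\Op_C(\cS)$ is a trivial fibration in $\Op(\cS)$, and any section of it is the identity on colors. In the other, one solves a lifting problem first on colors and then in $\Op_C(\cS)$. By Theorem \ref{t:env}, cofibrant operads are therefore levelwise cofibrant.

We fix a cofibrant $C$-colored operad $\cP$ and abbreviate
\[
\bO=(\Op(\cS)_{\cP//\cP})_\infty,\qquad
\bO_C=(\Op_C(\cS)_{\cP//\cP})_\infty,\qquad
\bI=(\IbMod(\cP)_{\cP//\cP})_\infty.
\]
Since $\cP$ is cofibrant and $\Op(\cS)$ is right proper, $\bO\simeq(\Op(\cS)_\infty)_{\cP//\cP}$. The functor in Theorem \ref{t:main} is induced by
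\[
\bO\xrightarrow{\ \rho\ }\bO_C\xrightarrow{\ U\ }\bI,
\]
where $\rho$ restricts an operad under $\cP$ to the colors of $\cP$, and $U$ is the forgetful functor.

\section{Operadic tangent categories}\label{s:tangent}

\subsection{Levelwise colimits}

Let $\cE$ be a $\Sigma$-cofibrant operad with set of colors $D$. The following lemma is well known under various hypotheses; compare \cite[4.5.4.12]{HA} and \cite[\S7]{PS}. We include a proof to cover our conventions.

\begin{lem}\label{l:sifted}
The forgetful functor $\Alg_\cE(\cS)_\infty\to\cS_\infty^D$ preserves colimits indexed by any small category $J$ with finite coproducts. It also preserves geometric realizations.
\end{lem}

\begin{proof}
Give $\cS^J$ the projective model structure and the pointwise tensor product. The functors $J(a,-)$ are closed under finite products, so $\cS^J$ is a monoidal model category and constant diagrams on cofibrant objects are cofibrant. Hence $\cE$ is $\Sigma$-cofibrant as a constant operad in $\cS^J$. Its algebras form the projective model category $\Alg_\cE(\cS)^J$. By Theorem \ref{t:env}, a projectively cofibrant diagram of algebras is levelwise a projectively cofibrant diagram in $\cS$. Since $J$ is sifted, its strict colimit is computed levelwise. This proves the first claim.

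Now let $J$ be the category obtained from $\Delta^{\mathrm{op}}$ by freely adjoining finite coproducts. Every simplicial algebra extends to $J$. The comma category of $\Delta^{\mathrm{op}}\to J$ under a family $([n_1],\dots,[n_r])$ is opposite to the category of simplices of $\Delta^{n_1}\times\dots\times\Delta^{n_r}$, which is weakly contractible. So $\Delta^{\mathrm{op}}\to J$ is cofinal, and the second claim follows from the first.
\end{proof}

The lemma applies to $J=\mathbb N$ and to the poset of finite subsets of a set. Put
\[
\Aug(\cE)=(\Alg_\cE(\cS)_{/\cE_0})_\infty,\qquad
\bK=\prod_{d\in D}(\cS_\infty)_{\cE_0(d)//\cE_0(d)}.
\]
The functor $\Aug(\cE)\to\bK$ is conservative, and it preserves limits and the colimits of Lemma \ref{l:sifted}. Hence $\Aug(\cE)$ is differentiable. The same holds for $\cE_{\leq1}$, so (D3) applies to both forgetful functors
\[
\Aug(\cE)\xrightarrow{\ U\ }\Aug(\cE_{\leq1})\lrar\bK.
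\]
In particular, a map of $\Gamma$-objects in $\Aug(\cE_{\leq1})$ induces an equivalence on $\partial$ as soon as it does so levelwise.

\subsection{The first equivalence}

The next statement is the comparison theorem of \cite{HNPalg}. Its proof by the arity filtration, which goes back to \cite{BaM}, is brief in the present language.

\begin{prop}\label{p:comp}
The functor $\Sp(U):\Sp(\Aug(\cE))\to\Sp(\Aug(\cE_{\leq1}))$ is an equivalence.
\end{prop}

\begin{proof}
The functor $U$ and its left adjoint preserve stable equivalences, so they induce the adjunction on spectra. Since $\Sp(U)$ is conservative, it suffices to show that the unit is invertible. The functor $\Sp(U)$ is exact, and by Lemma \ref{l:sifted} and \eqref{e:sp} it preserves colimits over posets of finite subsets. It therefore preserves all colimits, and we need only check the unit on generators.

Let $V\to\cE_0$ be a map in $\cS^D$ with $V$ cofibrant, and let $N$ be the free $\cE_{\leq1}$-algebra on $V$, with the induced augmentation. The objects $\Sigma^\infty N$ generate under colimits and shifts, because
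\[
\Map(\Sigma^\infty N,M[k])\simeq\Map_{/\cE_0}(V,M_k).
\]
For $X\in\Fin_*$ put $X^\circ=X\setminus\{*\}$. Let $A(X)$ and $B(X)$ be the free algebras on $X^\circ\cdot V$ over $\cE$ and $\cE_{\leq1}$, respectively. They are wedges of $X^\circ$ copies of cofibrant augmented algebras, so $A$ and $B$ are $\Gamma$-objects preserving finite coproducts. By (D1) and (D3), the unit at $\Sigma^\infty N$ is $\partial B\to\partial(UA)$. We check in $\bK$ that this is an equivalence.

We have
\[
A(X)=\coprod_{r\geq0}\big((X^\circ)^r\cdot V_r\big)/\Sigma_r,\qquad
V_r(d)=\coprod_{d_1,\dots,d_r}\cE(d_1,\dots,d_r;d)\otimes\bigotimes_{i=1}^rV(d_i),
\]
and $V_r$ is a projectively cofibrant $\Sigma_r$-object. Let $A_r(X)$ be the sum of the terms of index at most $r$. A pointed map $f$ sends the copy of $V_r$ labeled $(x_1,\dots,x_r)$ to the copy labeled $(fx_1,\dots,fx_r)$, unless some $fx_i=*$, in which case it lands in $A_{r-1}$. So the $A_r$ are $\Gamma$-objects in $\bK$, with $A_1=B$ and $\colim_rA_r=A$, and the cofiber of $A_{r-1}\to A_r$ is
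\[
X\longmapsto\big(X^{\wedge r}\wedge(\cE_0\sqcup V_r)\big)_{h\Sigma_r}.
\]
For $r\geq2$ the prespectrum of spaces $\{(S^n)^{\wedge r}\}_n$ has trivial stable homotopy groups. By (D2), $\partial$ annihilates these cofibers, and so $\partial A_1\simeq\partial A$.
\end{proof}

Take $\cE=\mathcal O_C^{\,\cP}$, which is $\Sigma$-cofibrant by Theorem \ref{t:env}. Then $\Aug(\cE)=\bO_C$ and $\Aug(\cE_{\leq1})=\bI$.

\begin{cor}\label{c:fixed}
The functor $U:\bO_C\to\bI$ satisfies the hypotheses of \textup{(D3)}, and $\Sp(U)$ is an equivalence. \qed
\end{cor}

\subsection{The second equivalence}

We now let the colors vary. As in \cite[\S3.1]{HNPcot}, the reason nothing changes is that additional colors disappear after looping.

\begin{lem}\label{l:mono}
A levelwise weak equivalence $\cQ\to\cR$ in $\Op(\cS)$ is a monomorphism in $\Op(\cS)_\infty$.
\end{lem}

\begin{proof}
We may assume that $\cR$ is fibrant. Let $\cR'\subseteq\cR$ be the full suboperad on the colors isomorphic in $\Ho(\cR)$ to the image of a color of $\cQ$. Then $\cQ\to\cR'$ is a weak equivalence. Given a weak equivalence $\mathcal A\to\mathcal B$, a map $\mathcal B\to\cR$ that carries $\mathcal A$ into $\cR'$ must land in $\cR'$, by essential surjectivity. So $\cR'\to\cR$ is a fibration between fibrant objects, and $\cR'=\cR'\times_\cR\cR'$ is a homotopy pullback.
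\end{proof}

The inclusion $\iota:\Op_C(\cS)_{\cP//\cP}\to\Op(\cS)_{\cP//\cP}$ is left adjoint to $\rho$, and $\rho\iota=\mathrm{id}$. Both functors preserve weak equivalences. They descend to an adjunction between $\bO_C$ and $\bO$ in which $\iota$ is fully faithful.

\begin{prop}\label{p:colors}
The functor $\Sp(\rho):\Sp(\bO)\to\Sp(\bO_C)$ is an equivalence. It sends $\Sigma^\infty\iota\cQ$ to $\Sigma^\infty\cQ$ for every $\cQ\in\bO_C$.
\end{prop}

\begin{proof}
The counit $\varepsilon:\iota\rho\cR\to\cR$ is a levelwise isomorphism, hence a monomorphism by Lemma \ref{l:mono}. Since $\Omega\cR=\cP\times_\cR\cP$, the map $\Omega\varepsilon$ is an equivalence. Consider the tower
\[
\cdots\lrar\bO\xrightarrow{\ \rho\ }\bO_C\xrightarrow{\ \Omega\iota\ }\bO\xrightarrow{\ \rho\ }\bO_C.
\]
We have $\Omega\iota\rho\simeq\Omega$ by $\Omega\varepsilon$, and $\rho\Omega\iota\simeq\Omega\rho\iota=\Omega$. So its two alternating subtowers are those defining $\Sp(\bO)$ and $\Sp(\bO_C)$, and both compute its limit. Since $\rho\varepsilon=\mathrm{id}$, the resulting identification $\rho\Omega\simeq\rho\Omega\iota\rho\simeq\Omega\rho$ is the canonical one. The equivalence between the two limits is therefore $\Sp(\rho)$. Its inverse is its left adjoint, which sends $\Sigma^\infty\cQ$ to $\Sigma^\infty\iota\cQ$.
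\end{proof}

Corollary \ref{c:fixed} and Proposition \ref{p:colors} prove Theorem \ref{t:main}(1).

\section{Quillen cohomology of enriched operads}

\subsection{Tensoring with a classifying space}\label{s:orbits}

\begin{lem}\label{l:orbits}
Let a group $G$ act on a levelwise cofibrant operad $\cQ$, freely on its set of colors $D$. Then the quotient $\cQ/G$ in $\Op(\cS)$ has colors $D/G$ and operations
\begin{equation}\label{e:orbit}
(\cQ/G)([d_1],\dots,[d_m];[d])\cong\coprod_{(g_1,\dots,g_m)\in G^m}\cQ(g_1d_1,\dots,g_md_m;d).
\end{equation}
Moreover, the map $\cQ_{hG}\to\cQ/G$ is an equivalence.
\end{lem}

\begin{proof}
Take the coproduct of the objects $\cQ(e_1,\dots,e_m;e)$ over all $e_i\in[d_i]$ and $e\in[d]$, and divide by $G$. Each orbit of summands has exactly one member with $e=d$, so the result is the right side of \eqref{e:orbit}. To form the composite $\circ_i$ of two classes, translate the second by the unique element of $G$ that carries its output color to the $i$th input color of the first, and compose in $\cQ$. This is independent of representatives, and the operad axioms follow from those of $\cQ$. A $G$-invariant map out of $\cQ$ factors uniquely through this operad, which is therefore $\cQ/G$.

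Choose a trivial fibration $q:\cQ'\to\cQ$ with $\cQ'$ projectively cofibrant in $\Op(\cS)^G$, so that $\cQ'/G$ represents $\cQ_{hG}$. The operad $\cQ'$ is cofibrant, hence levelwise cofibrant. Its colors map equivariantly to $D$, so $G$ acts freely on them and \eqref{e:orbit} applies to $\cQ'$ too. Thus $\cQ'/G\to\cQ/G$ is surjective on colors, and at each level it is a coproduct of weak equivalences
\[
\cQ'(g_1d'_1,\dots,g_md'_m;d')\lrar\cQ(g_1qd'_1,\dots,g_mqd'_m;qd')
\]
between cofibrant objects. It is therefore a weak equivalence.
\end{proof}

\begin{prop}\label{p:tensor}
There is an equivalence $BG\otimes\cP\simeq\iota(\cP\circ G)$ in $\bO$, natural in the discrete group $G$.
\end{prop}

\begin{proof}
The functor $\cG\mapsto\cP\boxtimes\cG$ sends equivalences of groupoids to Dwyer--Kan equivalences. It thus defines a functor from the $\infty$-category of $1$-truncated spaces to $\Op(\cS)_\infty$, with value $\cP$ at the point. The functor $\cG\mapsto\cG\otimes\cP$ is the left Kan extension of this value. We obtain a natural map
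\[
\alpha_\cG:\cG\otimes\cP\lrar\cP\boxtimes\cG,
\]
which is an equivalence when $\cG$ is contractible.

Let $EG$ be the groupoid with objects $G$ and a unique arrow between any two of them, with $G$ acting by left translation. The invariant functor $EG\to BG$ sends $g\to h$ to $h^{-1}g$, and exhibits the space $BG$ as $(EG)_{hG}$. The functor $-\otimes\cP$ preserves this colimit.

So does $\cP\boxtimes-$. Indeed, $G$ acts freely on the colors $C\times G$ of $\cP\boxtimes EG$, and each object of operations is a copy of some $\cP(\oc)$. By Lemma \ref{l:orbits}, the homotopy quotient is the strict quotient, whose operations are $G^m\cdot\cP(\oc)$. It maps isomorphically to $\cP\boxtimes BG$.

Since $\alpha_{EG}$ is an equivalence, so is $\alpha_{BG}$. Naturality with respect to $*\to BG\to*$ makes it an equivalence over and under $\cP$.
\end{proof}

\subsection{The cotangent complex}\label{s:cot}

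For a pointed set $X$, let $FX$ be the free group on $X$ with the base point set equal to $1$. Milnor's theorem \cite{Milnor}, \cite[\S V.6]{GJ} identifies $|X_\bullet|\to|FX_\bullet|$ with the unit $|X_\bullet|\to\Omega\Sigma|X_\bullet|$, for any pointed simplicial set $X_\bullet$. By Freudenthal's theorem this map is $(2n-1)$-connected when $|X_\bullet|=S^n$.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
The functor $-\otimes\cP:\bS_*\to\bO$ preserves colimits, and $\rL_\cP=\Sigma^\infty(S^0\otimes\cP)$. By Proposition \ref{p:tensor},
\[
\rL_\cP[1]\simeq\Sigma^\infty(S^1\otimes\cP)\simeq\Sigma^\infty\iota(\cP\circ\mathbb Z).
\]
By Proposition \ref{p:colors}, its image in $\Sp(\bO_C)$ is $\Sigma^\infty(\cP\circ\mathbb Z)$.

The space $BFX$ is a wedge of circles indexed by $X\setminus\{*\}$, so $X\mapsto BFX$ preserves finite coproducts. By Proposition \ref{p:tensor} and the full faithfulness of $\iota$, so does the $\Gamma$-object $X\mapsto\cP\circ FX$ in $\bO_C$. Its value at $S^0$ is $\cP\circ\mathbb Z$. Rules (D1) and (D3) now show that the image of $\rL_\cP[1]$ in $\Sp(\bI)$ is
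\[
\Sp(U)\,\Sigma^\infty(\cP\circ\mathbb Z)\simeq\partial\big(X\mapsto U(\cP\circ FX)\big).
\]

The inclusion of generators $X\to FX$ gives a map $\cP\circ X\to U(\cP\circ FX)$ of $\Gamma$-objects in $\bI$. It remains to see that it induces an equivalence on $\partial$, which can be checked levelwise. At a sequence $\oc$ with $m$ inputs, it is the image of the map of $\Gamma$-spaces $X^m\to(FX)^m$ under the left adjoint
\[
\cP(\oc)\otimes-:\bS_*\lrar(\cS_\infty)_{\cP(\oc)//\cP(\oc)}.
\]
Realization commutes with finite products, so the value of this map of $\Gamma$-spaces at $S^n$ is
\[
(S^n)^m\lrar(\Omega S^{n+1})^m.
\]
This map is $(2n-1)$-connected. The map of prespectra is thus an isomorphism on stable homotopy groups, and (D2) finishes the argument.

We have shown that $\rL_\cP[1]$ is sent to $\partial(\cP\circ-)=\widetilde\rL_\cP$. The formula for $\mathrm H^n_Q$ follows by part (1).
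\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
If $\cS$ is stable, so is $\IbMod(\cP)_\infty$, as its finite limits and colimits are levelwise. Every object over and under $\cP$ then splits, so $N\mapsto\fib(N\to\cP)$ is an equivalence $\bI\simeq\IbMod(\cP)_\infty$. In particular $\bI$ is stable, and $\Omega^\infty:\Sp(\bI)\to\bI$ is an equivalence. By \eqref{e:sp}, these equivalences send $\widetilde\rL_\cP$ to
\[
\overline\rL_\cP:=\colim_n\Omega^n\fib(\cP\circ S^n\to\cP).
\]
At $\oc$, the map $\cP\circ S^n\to\cP$ is $\cP(\oc)$ tensored with $(\mathrm S^n)^{\otimes m}\to1_\cS$. The functor $\cP(\oc)\otimes-$ on $\cS_\infty$ preserves colimits and is therefore exact. This gives the stated formula.
\end{proof}

\subsection{Comparison with bimodules}\label{s:bimod}

In \cite{Hoang}, the infinitesimal bimodule structure on $\cP\circ\mathrm S^n_C$ is specified as that underlying the $n$-fold suspension of $\cP\sqcup\cP$ in $\BMod(\cP)_{\cP//\cP}$. Here $\BMod(\cP)$ is the category of bimodules for the composite product. We check that this is our $\cP\circ S^n$. Along the way we recover \cite[Theorem 1.2.2 and Proposition 1.2.3]{Hoang} for $\cP$. Write $\rL^b_\cP$ for the cotangent complex of $\cP$ as a bimodule over itself.

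\begin{prop}
The infinitesimal bimodule underlying $\Sigma^n(\cP\sqcup\cP)$ is $\cP\circ S^n$, compatibly with the prespectrum structures. The restriction functors
\[
\cT_\cP\Op_C(\cS)\lrar\cT_\cP\BMod(\cP)\lrar\cT_\cP\IbMod(\cP)
\]
are equivalences, under which $\rL_\cP[1]$, $\rL^b_\cP$ and $\widetilde\rL_\cP$ correspond.
\end{prop}

\begin{proof}
The operad $\cP$ is $\Sigma$-cofibrant by Theorem \ref{t:env}, since $\cP(\oc)=\mathcal O_C^{\,\cP}((;c_1),\dots,(;c_m);(;c))$.

Bimodules under $\cP$ are the algebras over a $\Seq(C)$-colored operad $\cE$, described in \cite[\S2.2]{Hoang}. Its operations can be read off from the free object $\cP\circ(\mathcal I_C\sqcup V\circ\cP)$ on a collection $V$, where $\mathcal I_C$ is the unit collection. Let $s_1,\dots,s_r\in\Seq(C)$ have outputs $a_1,\dots,a_r$ and concatenated inputs $c_1,\dots,c_N$, and let $t=(d_1,\dots,d_m;d)$. Then
\begin{equation}\label{e:E}
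\cE(s_1,\dots,s_r;t)=\coprod_f\cP\big(a_1,\dots,a_r,(d_j)_{f(j)=0};d\big)\otimes\bigotimes_{i=1}^N\cP\big((d_j)_{f(j)=i};c_i\big),
\end{equation}
where $f$ runs over the maps $\{1,\dots,m\}\to\{0,\dots,N\}$. The group $\Sigma_r$ permutes the $a_i$ in the first factor, so $\cE$ is $\Sigma$-cofibrant. The algebras over $\cE_{\leq1}$ are the infinitesimal bimodules under $\cP$. By Proposition \ref{p:comp} the second restriction functor is an equivalence, and by Corollary \ref{c:fixed} so is the first.

Next, as observed in \cite[\S5.2]{Hoang}, the forgetful functor from bimodules to left modules preserves colimits and cofibrations. For colimits, this is because $-\circ\cP$ preserves colimits of left modules. For cofibrations, a generating cofibration $\cP\circ i\circ\cP$ is the free left module map on $i\circ\cP$, which is a cofibration of collections since $\cP$ is $\Sigma$-cofibrant \cite[Lemma 11.5.1]{Fresse}.

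As a left module, $\cP$ is free on $\mathcal I_C$ and hence cofibrant. It follows that the coproduct of $X$ copies of the bimodule $\cP$ is $\cP\circ X$, with the actions of Construction \ref{c:PX}. It also follows that $\cP\sqcup(X^\circ\cdot\cP^{\mathrm{cof}})\to\cP\circ X$ is a weak equivalence. So $X\mapsto\cP\circ X$ preserves finite coproducts as a $\Gamma$-object in $\Aug(\cE)$. By (D1), its values on the spheres are the objects $\Sigma^n(\cP\sqcup\cP)$, and its associated spectrum is $\rL^b_\cP$. Lemma \ref{l:sifted} and (D3) identify their images with $\cP\circ S^n$ and $\widetilde\rL_\cP$. Theorem \ref{t:main}(2) gives the last claim.
\end{proof}

\begin{rem}
Theorem \ref{t:main} extends to every levelwise cofibrant operad $\cP$, in particular to every $\Sigma$-cofibrant one, with $\cT_\cP\Op(\cS)$ understood as the tangent category of $\Op(\cS)_\infty$. Choose a cofibrant resolution $\cP'\to\cP$ in $\Op_C(\cS)$. By \eqref{e:E} with $r\leq1$, it induces a weak equivalence between the $\Sigma$-cofibrant operads that encode infinitesimal bimodules under $\cP'$ and under $\cP$. Their algebras have equivalent homotopy theories \cite[Theorem 12.5.A]{Fresse}. The natural weak equivalence $\cP'\circ X\to\cP\circ X$ then identifies $\widetilde\rL_{\cP'}$ with $\widetilde\rL_\cP$.
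\end{rem}

\end{document}
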